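\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Quantum Capacity of the Beam Splitter\\ with a Passive Helper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum communication through a beam splitter of transmissivity $\lambda$ whose second input port is controlled by a passive helper. The sender has $N$ photons per mode, and the helper may prepare any finite-energy state that is independent of the message. We prove that the capacity equals $g(N)$, the capacity of a lossless line, if and only if $g(N)\leq\log\frac{1-\lambda}{\lambda}$. For arbitrary parameters, we give a closed-form upper bound that holds for every helper state. For every $N$ and $\theta\in(0,1]$, schemes based on real interference alignment come within $18+\log(1/\theta)$ qubits per mode of this bound, for all $\lambda$ outside a set of measure $8\theta$. In particular, a helper can remove heavy loss completely, while at light loss it gains only a bounded number of qubits until $N$ is of order $(1-\lambda)^{-2}$.
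\end{abstract}

\section{Introduction}
We consider a sender and a receiver connected by a beam splitter of transmissivity $\lambda$. When the second input port is in the vacuum state, this is the pure-loss channel, whose quantum capacity is zero for $\lambda\leq\frac12$. In devices such as quantum transducers the second port is accessible, and a helper can feed it with a state of its choice. The helper does not know the message, and nobody has access to the light that is lost. It is known that a helper can make the capacity positive at every $\lambda>0$ \cite{lami}. The value of the capacity for a sender with $N$ photons per mode has remained open. We find it exactly when the loss is heavy, and to within a constant for all other parameters outside an outage set.

We use two kinds of achievable schemes. In the first, the helper sends a random pure state of very high energy, entangled over $n$ modes. If $\lambda<\frac12$, most of this light reaches the receiver, so the lost modes occupy a much smaller space than the received ones and decouple from the message. Any code of rate below $\log\frac{1-\lambda}{\lambda}$ then gets through, with no redundancy added by the sender. In the second, the helper repeats one single-mode state, which is the uniform superposition of the sender's own constellation. The two constellations align in the lost mode and stay apart at the receiver. For $\lambda>\frac12$ the constellation has two layers, one of which is separated by signal strength and the other by a Diophantine property of $\lambda$.

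The difficulty in the converse is that the helper's energy is not bounded, so neither output entropy is bounded. We therefore work only with differences of entropies. We replace the code by a thermal input at a cost that does not depend on the helper, and then compare the two outputs through Gaussian channels. Locating the boundary of the lossless region requires a replacement with vanishing cost. For this we prove a continuity bound for the output entropy that is uniform in the block length and in the helper state.

\emph{Related Work:} Passive environment assistance is introduced in \cite{kmwy}. Reference \cite{omw} extends it to bosonic systems, gives multi-letter capacity formulas, and obtains single-letter formulas for Gaussian helpers. Reference \cite{lami} shows that a non-Gaussian helper achieves a small constant rate at every $\lambda>0$, and \cite{mele} shows that entanglement-assisted rates of the order of the lossless capacity are possible. Reference \cite{wang} achieves perfect transmission with ideal, infinite-energy GKP states and studies their finite-energy approximations. Reference \cite{voss} considers Fock, cat and infinitely squeezed comb states; our one-layer scheme is a finite-energy version of the comb schemes in \cite{wang,voss}. The upper bounds of \cite{lim} depend on the energy and entropy of the helper state. To our knowledge, no earlier work determines the energy-constrained capacity, optimized over the helper, either exactly or within a constant. On the classical side, aligning a helper with the message at an eavesdropper is the method of \cite{xie}, which builds on real interference alignment \cite{motahari}. Constant-gap results with an outage set go back to \cite{niesen}.

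\section{System Model}
In each channel use, the sender's mode $A$ and the helper's mode $H$ are mapped to the receiver's mode $B$ and the lost mode $E$ by
\begin{align}
\hat a_B=\sqrt{\lambda}\,\hat a_A+\sqrt{1-\lambda}\,\hat a_H,\qquad
\hat a_E=\sqrt{\lambda}\,\hat a_H-\sqrt{1-\lambda}\,\hat a_A \label{eq:bs}
\end{align}
where $0<\lambda<1$. A code of length $n$ and dimension $d$ consists of an encoding channel from $\mathbb{C}^d$ to $A^n$, a helper state $\sigma$ on $H^n$ with finite mean photon number, and a decoding channel from $B^n$ to $\mathbb{C}^d$. The encoder acts on one half of a maximally entangled state $\Phi$, whose other half is a reference $R$. The resulting state $\rho$ of $A^n$ must have mean photon number at most $nN$, where $N>0$. The fidelity of the code is the overlap of the decoded state with $\Phi$, and its rate is $\frac1n\log d$. Logarithms are to base $2$.

The capacity $Q=Q(\lambda,N)$ is the supremum of the rates achievable with fidelity tending to one. We write $Q_1=Q_1(\lambda,N)$ for the same supremum when the helper is \emph{memoryless}, i.e., when it repeats one fixed single-mode state. Clearly $Q_1\leq Q$. We use the abbreviations
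\begin{align}
r=\frac{\lambda}{1-\lambda},\qquad s=\max\left(r,\frac1r\right),\qquad M=N+1.
\end{align}

We denote the von Neumann entropy by $S$, and the product thermal state with $t$ photons per mode by $\tau_t$. Its entropy per mode is $g(t)=(t+1)\log(t+1)-t\log t$, which is the maximum for that energy. The function $g$ is increasing and concave, $g(1)=2$, and
\begin{align}
\log(t+1)\leq g(t)\leq\log\big(e(t+1)\big). \label{eq:g}
\end{align}
Finally, $\|x\|_{\mathbb{Z}}$ is the distance from $x$ to the nearest integer.

\section{Main Results}
Our first theorem identifies the parameters for which the helper cancels the loss.

\begin{Theo}\label{theo:exact}
For all $0<\lambda<1$ and $N>0$,
\begin{align}
Q(\lambda,N)=g(N)\quad\Longleftrightarrow\quad g(N)\leq\log\frac{1-\lambda}{\lambda}.
\end{align}
Moreover, $Q\geq\min\left(g(N),\log\frac{1-\lambda}{\lambda}\right)$, and $Q_1(\lambda,N)\to g(N)$ as $\lambda\to0$.
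\end{Theo}

The second theorem covers all parameters. It involves a Diophantine factor $\kappa\in[0,1]$, defined by
\begin{align}
J=\begin{cases}\max\big(1,\sqrt{M/s}\big), & r\leq1\\ \max\big(1,\sqrt{M/s^3}\big), & r>1\end{cases}
\qquad
\kappa=\min\Big(1,\ \min_{1\leq j<J}J\|js\|_{\mathbb{Z}}\Big) \label{eq:kappa}
\end{align}
where $j$ ranges over integers, and $\kappa=1$ if $J=1$.

\begin{Theo}\label{theo:gap}
For all $0<\lambda<1$ and $N>0$,
\begin{align}
\log(\kappa F)-12\ \leq\ Q_1\ \leq\ Q\ \leq\ \log F+6 \label{eq:gap}
\end{align}
where
\begin{align}
F=\begin{cases}
M, &\mbox{if } M\leq s\\
\sqrt{M/r}, &\mbox{if } r\leq1 \mbox{ and } M\geq 1/r\\
r, &\mbox{if } r>1 \mbox{ and } r\leq M\leq r^2\\
M/r, &\mbox{if } r>1 \mbox{ and } r^2\leq M\leq r^3\\
\sqrt{Mr}, &\mbox{if } r>1 \mbox{ and } M\geq r^3.
\end{cases}\label{eq:F}
\end{align}
For every $N$ and $\theta\in(0,1]$, the set of $\lambda$ for which $\kappa<\theta$ has Lebesgue measure at most $8\theta$.
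\end{Theo}

Section~\ref{sec:converse} proves both converses. Sections~\ref{sec:entangled} and \ref{sec:memoryless} prove the achievability parts of Theorems~\ref{theo:exact} and \ref{theo:gap}, respectively.

By Theorem~\ref{theo:exact}, heavier loss is easier to cancel. For example, a beam splitter with $\lambda=0.01$ is as good as a lossless line up to $N=35$, whereas no beam splitter with $\lambda\geq\frac12$ is as good as a lossless line at any $N$.

For $\lambda>\frac12$, the capacity has a plateau. The vacuum already achieves $\log\min(M,r)-3$, and no helper improves on this by more than $9$ qubits as long as $M\leq r^2$. Beyond that point the capacity grows again, first like $\log N$ and then, outside the outage set, like $\frac12\log N$.

In the first, third and fourth regimes of \eqref{eq:F} we have $\kappa=1$, so the gap is at most $18$ qubits with no exceptions. In the other two, the gap is bounded in $N$ whenever $r$ is badly approximable, e.g., a quadratic irrational. For almost every $\lambda$ it is $O(\log\log N)$, because the Borel--Cantelli lemma gives $\|js\|_{\mathbb{Z}}\geq c/(j\log^2 2j)$ for some $c>0$ and all $j$.

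\section{Proof of the Converse}\label{sec:converse}
We establish four statements:
\begin{align}
Q&\leq g(N) \label{eq:b1}\\
Q&\leq \tfrac12\log(Ms)+4 \label{eq:b2}\\
Q&\leq \log\max(r,M/r)+6 &&\mbox{if } r>1 \label{eq:b3}\\
Q&< g(N) &&\mbox{if } g(N)>\log(1/r). \label{eq:b4}
\end{align}
Since $F=\min(M,\sqrt{Ms})$ for $r\leq1$ and $F=\min\big(M,\max(r,M/r),\sqrt{Ms}\big)$ for $r>1$, the first three, together with \eqref{eq:g}, give the upper bound in \eqref{eq:gap}. The fourth is the converse part of Theorem~\ref{theo:exact}.

The fidelity is linear in $\sigma$, and the eigenvectors of $\sigma$ with positive eigenvalues have finite energy. We may therefore take $\sigma$ to be pure. Let $\cB$ and $\cE$ be the resulting channels from $A^n$ to $B^n$ and to $E^n$, and put
\begin{align}
S_A(\omega)=\tfrac1nS(\omega),\qquad S_B(\omega)=\tfrac1nS(\cB\omega),\qquad S_E(\omega)=\tfrac1nS(\cE\omega).
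\end{align}
All bosonic states below have finite energy, and hence finite entropy.

For a given code, let $\Gamma=\frac1n\left[S(B^n)-S(RB^n)\right]$. If the fidelity is $1-\epsilon$, data processing and the quantum Fano inequality give $n\Gamma\geq(1-4\epsilon)\log d-2$. It thus suffices to bound $\Gamma$. Let $R'$ purify the state of $RA^n$. Since $n\Gamma\leq\log d=S(R)$, we have $2n\Gamma\leq I(R;B^n)\leq I(RR';B^n)$, that is,
\begin{align}
2\Gamma\leq S_A(\rho)+S_B(\rho)-S_E(\rho). \label{eq:mi}
\end{align}

\subsection{Entropy Inequalities}
Let $\cG_{\mu,\nu}$ denote the phase-insensitive Gaussian channel that has power gain $\mu>0$ and maps the vacuum to $\tau_\nu$, applied to each of the $n$ modes. It exists for $\nu\geq\max(0,\mu-1)$, and
\begin{align}
\cG_{\mu',\nu'}\circ\cG_{\mu,\nu}=\cG_{\mu'\mu,\,\mu'\nu+\nu'}. \label{eq:comp}
\end{align}
Holevo's bound on the entropy gain \cite{holevo} states that, for every $n$-mode state $\omega$ of finite entropy,
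\begin{align}
S(\cG_{\mu,\nu}\,\omega)\geq S(\omega)+n\log\mu. \label{eq:gain}
\end{align}
The channel $\cN_t=\cG_{1,t}$ displaces each mode by an independent complex Gaussian of variance $t$. The channel $\cN_1$ can also be realized by heterodyning each mode and preparing the coherent state given by the outcome.

Recall that the Holevo quantity of an ensemble, which is the entropy of the average minus the average entropy, is non-negative and does not increase under channels. We call a channel \emph{covariant} if every displacement of its input conjugates its output by a unitary. By \eqref{eq:bs}, $\cB$ and $\cE$ are covariant. The next lemma is data processing for the integral Fisher information of \cite{depalma}.

\begin{Lem}\label{lem:disp}
Let $\Psi$ be covariant, and let $\bar\omega$ be a mixture of displaced copies of $\omega$. If the entropies are finite, then
$0\leq S(\Psi\bar\omega)-S(\Psi\omega)\leq S(\bar\omega)-S(\omega)$.
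\end{Lem}
\begin{proof}
The right side is the Holevo quantity of the displaced copies. By covariance, the middle term is the Holevo quantity of their images.
\end{proof}

We describe the helper through three functions of $t\geq0$:
\begin{align}
\beta_t=S_B(\tau_t),\qquad \gamma_t=S_E(\tau_t),\qquad h(t)=\tfrac1nS(\cN_t\sigma).
\end{align}

\begin{Lem}\label{lem:thermal}
For every pure $\sigma$ and all $t'\geq t\geq0$, the following hold.
\begin{enumerate}
\item[(a)] $\beta_0=\gamma_0$, and both $\beta_{t'}-\beta_t$ and $\gamma_{t'}-\gamma_t$ lie in $[0,\,g(t')-g(t)]$.
\item[(b)] If $r\leq1$, then $\beta_t-\gamma_t\leq\log(1/r)$.
\item[(c)] If $r\geq1$, then $\beta_t+\log r\leq\gamma_{r^2(t+1)-1}$.
\item[(d)] $h(r)-h(1/r)\leq\log r+2$.
\end{enumerate}
\end{Lem}
\begin{proof}
With a vacuum input the joint output is pure, so $\beta_0=\gamma_0$. The rest of (a) is Lemma~\ref{lem:disp} applied to $\tau_{t'}=\cN_{t'-t}\tau_t$.

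Viewed as functions of the helper state, the outputs are $\cB\tau_t=\cG_{1-\lambda,\lambda t}\,\sigma$ and $\cE\tau_t=\cG_{\lambda,(1-\lambda)t}\,\sigma$. By \eqref{eq:comp},
\begin{align}
\cG_{r,(1-r)t}(\cB\tau_t)&=\cE\tau_t\quad(r\leq1), &
\cG_{r,r-1}(\cB\tau_t)&=\cE\tau_{r^2(t+1)-1}\quad(r\geq1), \label{eq:id1}\\
\cG_{1-\lambda,0}(\cN_r\sigma)&=\cB\tau_1, &
\cG_{1/\lambda,1/r}(\cE\tau_0)&=\cN_{1/r}\sigma. \label{eq:id2}
\end{align}
Applying \eqref{eq:gain} to \eqref{eq:id1} gives (b) and (c). Applying it to \eqref{eq:id2} gives $h(r)\leq\beta_1-\log(1-\lambda)$ and $h(1/r)\geq\gamma_0-\log\lambda$. Since $\beta_1-\gamma_0\leq g(1)=2$ by (a), this proves (d).
\end{proof}

\subsection{Proof of $Q\leq g(N)$ and $Q\leq\frac12\log(Ms)+4$}
The joint output $B^nE^n$ has entropy $S(\rho)$. By the Araki--Lieb inequality,
\begin{align}
S_B(\rho)-S_E(\rho)\leq S_A(\rho)\leq g(N). \label{eq:al}
\end{align}
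With \eqref{eq:mi}, this proves \eqref{eq:b1}.

Now let $\rho'=\cN_{N+1}\rho$, which has at most $2N+1$ photons per mode. It is a mixture of displaced copies of $\rho$, so Lemma~\ref{lem:disp} gives
\begin{align}
S_B(\rho)\leq S_B(\rho'),\qquad S_A(\rho)-S_E(\rho)\leq S_A(\rho')-S_E(\rho').
\end{align}
Since $\cN_1\rho$ is a mixture of coherent states, $\rho'=\cN_N\cN_1\rho$ is also a mixture of displaced copies of $\tau_N$. Hence
\begin{align}
S_B(\rho')\leq\beta_N+S_A(\rho')-g(N),\qquad S_E(\rho')\geq\gamma_N.
\end{align}
Substituting these four inequalities in \eqref{eq:mi} and using \eqref{eq:g},
\begin{align}
2\Gamma\leq 2g(2N+1)-g(N)+\beta_N-\gamma_N\leq\log(4e^2M)+\beta_N-\gamma_N.
\end{align}
If $r\leq1$, then $\beta_N-\gamma_N\leq\log s$ by Lemma~\ref{lem:thermal}(b). If $r>1$, parts (c) and (a) give
\begin{align}
\beta_N-\gamma_N\leq g(r^2M-1)-g(N)-\log r\leq\log(es).
\end{align}
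In both cases $2\Gamma\leq\log(4e^3Ms)$, which implies \eqref{eq:b2}.

\subsection{Proof of $Q\leq\log\max(r,M/r)+6$ for $r>1$}
Let $nV(t)$ be the entropy of $RB^n$ when $\cN_t$ is applied to $A^n$ before the beam splitter. For $t=1$, the state of $RB^n$ is separable, so $S_B(\cN_1\rho)\leq V(1)$. Also $S_B(\rho)\leq S_B(\cN_1\rho)$ by Lemma~\ref{lem:disp}. With $\eta=\min(1/r^2,1/M)$, we obtain
\begin{align}
\Gamma\leq V(1)-V(0)=\big[V(\eta)-V(0)\big]+\big[V(1)-V(\eta)\big]. \label{eq:split}
\end{align}

For the first term, we apply Lemma~\ref{lem:disp} to the pure state of $RR'A^n$, with displacements acting on $A^n$. It shows that $n[V(\eta)-V(0)]$ is at most the entropy of this state after $\cN_\eta$. The channel $\cN_\eta$ is a pure loss of transmissivity $1/(1+\eta)$ followed by a quantum-limited amplifier of gain $1+\eta$. Each stage uses $n$ vacuum ancillas, which end with at most $\eta N$ and $\eta M$ photons per mode, respectively. The entropy in question equals that of the ancillas. Therefore
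\begin{align}
V(\eta)-V(0)\leq g(\eta N)+g(\eta M)\leq4. \label{eq:fine}
\end{align}

For the second term, note that displacing $A$ by $z$ has the same effect on $RB^n$ as displacing $H$ by $\sqrt r z$. Thus $nV(t)$ is also the entropy of $RB^n$ when the input is left alone and the helper sends $\cN_{rt}\sigma$. The channel from $H^n$ to $RB^n$ is covariant, so Lemma~\ref{lem:disp} gives
\begin{align}
V(1)-V(\eta)\leq h(r)-h(r\eta).
\end{align}
Let $z_1$ and $z_2$ be independent complex Gaussian vectors with variances $1/r-r\eta\geq0$ and $r\eta$ per mode. Then $n[h(1/r)-h(r\eta)]$ is the mutual information between $z_1$ and a copy of $\sigma$ displaced by $z_1+z_2$. By data processing, it is at most $I(z_1;z_1+z_2)=n\log\frac{1}{r^2\eta}$. Together with Lemma~\ref{lem:thermal}(d), this gives
\begin{align}
V(1)-V(\eta)\leq\log r+2+\log\max(1,M/r^2). \label{eq:coarse}
\end{align}
Substituting \eqref{eq:fine} and \eqref{eq:coarse} in \eqref{eq:split} proves \eqref{eq:b3}.

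\subsection{Proof of $Q<g(N)$ for $g(N)>\log(1/r)$}
A code of rate close to $g(N)$ has nearly maximal input entropy. We show that its output entropies are then close to those of the thermal input, whatever the helper does. This strategy was used for classical interference channels in \cite{polyanskiy}. Our proof combines Marton's coordinate-by-coordinate replacement \cite{marton,dmtl} with the Alicki--Fannes--Winter method, in the purified form of \cite{shirokov}. Covariance takes the place of a bound on the output energy.

\begin{Lem}\label{lem:cont}
Let $\Psi\in\{\cB,\cE\}$ and $0<\delta\leq1$. If $\rho$ has mean photon number at most $nN$ and $S_A(\rho)\geq g(N)-\delta^4$, then
\begin{align}
\tfrac1n\left|S(\Psi\rho)-S(\Psi\tau_N)\right|\leq21\,\delta\, g\!\left(4N/\delta^2+1\right)+g(2\delta). \label{eq:cont}
\end{align}
\end{Lem}
\begin{proof}
Call two finite-energy states of $A^n$ \emph{$(i,T)$-neighbors} if they have the same marginal on the set $C$ of modes other than $i$, and each has mean photon number at most $T$ in mode $i$.

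\emph{Step 1: Any $(i,T)$-neighbors $\xi,\xi'$ satisfy}
\begin{align}
|S(\Psi\xi)-S(\Psi\xi')|\leq7g(T+1). \label{eq:step1}
\end{align}
Write $\bar g=g(T+1)$. Applying $\cN_1$ to mode $i$ of $\xi$ gives $\tilde\xi=\int p(d\alpha)\,\proj{\alpha}\otimes\xi_\alpha$, where $\alpha$ is the heterodyne outcome and $\xi_\alpha$ is the conditional state of $C$. By subadditivity and the Araki--Lieb inequality, both $S(\xi)$ and $S(\tilde\xi)$ are within $\bar g$ of $S(\xi_C)$. Lemma~\ref{lem:disp} then gives
\begin{align}
0\leq S(\Psi\tilde\xi)-S(\Psi\xi)\leq2\bar g. \label{eq:s1a}
\end{align}
The ensemble $\{\xi_\alpha\}$ has Holevo quantity at most $I(A_i;C)_\xi\leq2\bar g$. By subadditivity, the ensemble $\{\proj{\alpha}\otimes\xi_\alpha\}$ has Holevo quantity at most $3\bar g$. By covariance, the inputs $\proj{\alpha}\otimes\xi_\alpha$ and $\proj{0}\otimes\xi_\alpha$ have the same output entropy. Denoting its average over $\alpha$ by $\bar S$, we get
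\begin{align}
0\leq S(\Psi\tilde\xi)-\bar S\leq3\bar g,\qquad
0\leq S\big(\Psi(\proj{0}\otimes\xi_C)\big)-\bar S\leq2\bar g. \label{eq:s1b}
\end{align}
By \eqref{eq:s1a} and \eqref{eq:s1b}, $S(\Psi\xi)-S(\Psi(\proj{0}\otimes\xi_C))$ lies in $[-4\bar g,3\bar g]$. The same holds for $\xi'$, and $\xi'_C=\xi_C$. This proves \eqref{eq:step1}.

\emph{Step 2: Any $(i,T)$-neighbors $\omega,\omega'$ with $\|\sqrt{\omega}\sqrt{\omega'}\|_1\geq1-\delta^2$ satisfy}
\begin{align}
|S(\Psi\omega)-S(\Psi\omega')|\leq14\,\delta\,g\!\left(2T/\delta^2+1\right)+g(2\delta). \label{eq:step2}
\end{align}
Choose purifications $\psi,\psi'$ whose inner product is real and at least $1-\delta^2$. The vectors $u=(\psi+\psi')/2$ and $v=(\psi-\psi')/2$ are orthogonal, with $\|u\|\leq1$ and $\|v\|\leq\delta$. Put $w_\pm=\sqrt\delta\,u\pm v/\sqrt\delta$. Then
\begin{align}
\proj{\psi}-\proj{\psi'}=\proj{w_+}-\proj{w_-},\qquad \|w_+\|^2=\|w_-\|^2\leq2\delta.
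\end{align}
If $\hat n_i$ is the number operator of mode $i$, the triangle inequality gives $\|\hat n_i^{1/2}w_\pm\|\leq2\sqrt{T/\delta}$. Trace out the purifying system, and add the same multiple of the vacuum to both operators so that each has trace $2\delta$. This yields finite-energy states $\xi_\pm$ with
\begin{align}
\omega+2\delta\,\xi_-=\omega'+2\delta\,\xi_+. \label{eq:mix}
\end{align}
Tracing out mode $i$ in \eqref{eq:mix} shows that $\xi_\pm$ are $(i,2T/\delta^2)$-neighbors.

Now normalize \eqref{eq:mix} and apply $\Psi$. The entropy of a mixture of two states exceeds their average entropy by at least zero and at most the binary entropy of the weights, which here is $g(2\delta)/(1+2\delta)$. Comparing the two sides gives
\begin{align}
|S(\Psi\omega)-S(\Psi\omega')|\leq2\delta\,|S(\Psi\xi_+)-S(\Psi\xi_-)|+g(2\delta),
\end{align}
and \eqref{eq:step2} follows from \eqref{eq:step1}.

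\emph{Step 3: Replacing one mode at a time.} Let $\rho^{(i)}$ be the marginal of $\rho$ on the first $i$ modes, tensored with $\tau_N$ on the others. Thus $\rho^{(0)}=\tau_N$ and $\rho^{(n)}=\rho$. If $N_i$ is the mean photon number of mode $i$ in $\rho$, then $\rho^{(i)}$ and $\rho^{(i-1)}$ are $(i,T_i)$-neighbors with $T_i=N_i+N$, and $\sum_iT_i\leq2nN$. The relative entropies $D_i=D(\rho^{(i)}\|\rho^{(i-1)})$ telescope:
\begin{align}
\sum_{i=1}^nD_i=D(\rho\|\tau_N)\leq ng(N)-S(\rho)\leq n\delta^4.
\end{align}
If $D_i\leq\delta^2$, Step 2 applies, because the root fidelity is at least $2^{-D_i/2}\geq1-\delta^2$. By concavity of $g$, these indices contribute at most $n[14\delta g(4N/\delta^2+1)+g(2\delta)]$ to the entropy difference. The number $k$ of remaining indices is at most $n\delta^2$. If $k>0$, Step 1 and concavity bound their contribution by
\begin{align}
7k\,g(2nN/k+1)\leq7n\delta^2g(2N/\delta^2+1).
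\end{align}
Adding the two contributions proves \eqref{eq:cont}.
\end{proof}

Suppose now that $Q=g(N)$. Then there are codes with $\Gamma\to g(N)$. By \eqref{eq:mi} and \eqref{eq:al}, both $S_A(\rho)$ and $S_B(\rho)-S_E(\rho)$ tend to $g(N)$. The right side of \eqref{eq:cont} vanishes as $\delta\to0$, so the helper states of these codes satisfy
\begin{align}
\beta_N-\gamma_N\to g(N). \label{eq:limit}
\end{align}
If $r\leq1$, Lemma~\ref{lem:thermal}(b) gives $g(N)\leq\log(1/r)$, as required.

It remains to rule out $r>1$. We have $\cE\tau_{t+t'}=\cN_{(1-\lambda)t}(\cE\tau_{t'})$ for all $t,t'\geq0$. Lemma~\ref{lem:disp}, with $\Psi=\cN_{(1-\lambda)t}$, $\omega=\cE\tau_0$ and $\bar\omega=\cE\tau_N$, therefore gives $\gamma_{t+N}-\gamma_t\leq\gamma_N-\gamma_0$. Let $k=\lceil(r^2-1)/N\rceil$. By parts (a) and (c) of Lemma~\ref{lem:thermal},
\begin{align}
\log r\leq\gamma_{r^2-1}-\gamma_0\leq\gamma_{kN}-\gamma_0\leq k(\gamma_N-\gamma_0).
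\end{align}
Hence
\begin{align}
\beta_N-\gamma_N=(\beta_N-\beta_0)-(\gamma_N-\gamma_0)\leq g(N)-\frac{\log r}{k}
\end{align}
for every $n$ and $\sigma$. This contradicts \eqref{eq:limit} and proves \eqref{eq:b4}.

\section{Achievable Scheme for an Entangled Helper}\label{sec:entangled}
The helper can be regarded as a second user of a quantum multiple access channel who sends at rate zero. The rate $\min(g(N),\log(1/r))$ is what the finite-dimensional region of \cite{yard} suggests for thermal inputs when that user's energy tends to infinity. We give a direct proof by decoupling \cite{decoupling}, which applies to every block length and leaves the code space arbitrary.

\begin{Lem}\label{lem:oneshot}
Let the code space be any $d$-dimensional space of $n$-mode states with at most $k$ photons in total. For every $\epsilon>0$, there are a helper state and a decoder with fidelity at least
\begin{align}
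\frac{1}{1+d\,r^n}-\epsilon.
\end{align}
\end{Lem}
\begin{proof}
We keep $n,k,d$ fixed and let an integer $m$ tend to infinity. Let $P_m$ project onto the $n$-mode states with at most $m$ photons, and let $D_m=\binom{m+n}{n}$ be its rank. With $m'=\lceil\lambda m+m^{2/3}\rceil$, we have $D_{m'}/D_m\to\lambda^n$. Let $U$ be the beam splitter unitary, and let $\Phi$ be maximally entangled between $R$ and the code space. For $\varphi$ in the range of $P_m$, define
\begin{align}
W\ket{\varphi}=(I_{RB}\otimes P_{m'})\,U\big(\ket{\Phi}\otimes\ket{\varphi}\big),\qquad \Omega=\frac{WW^\dagger}{D_m}
\end{align}
where $P_{m'}$ acts on $E^n$. We first show that
\begin{align}
\tr\Omega\to1,\qquad \Omega_{RE}\leq\frac{I}{\lambda^n\,d\,D_m},\qquad \Omega_B\leq\frac{I}{(1-\lambda)^nD_m}. \label{eq:omega}
\end{align}

By \eqref{eq:bs}, the total photon number of $E^n$ is
\begin{align}
\hat n_E=\lambda\hat n_H+(1-\lambda)\hat n_A-\sqrt{\lambda(1-\lambda)}\sum_{i=1}^n\big(\hat a_{A_i}^\dagger\hat a_{H_i}+\hat a_{H_i}^\dagger\hat a_{A_i}\big).
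\end{align}
Take a unit vector with exactly $j\leq m$ photons in $H^n$ and at most $k$ in $A^n$. Its image under $\hat n_E-\lambda j$ has norm $O(\sqrt m)$. By Chebyshev's inequality, $\hat n_E>m'$ has probability $O(m^{-1/3})$. Averaging over the Fock basis of the range of $P_m$ gives $\tr\Omega\to1$.

For the other two claims, we use $P_m\leq I=\pi^{-n}\int\proj{z}\,d^{2n}z$, where $\ket z$ is a coherent state. The output for the helper state $\ket z$ is the output for the vacuum, displaced by $\sqrt{1-\lambda}\,z$ on $B^n$ and by $\sqrt\lambda\,z$ on $E^n$. Integrating a state over all displacements of a subsystem, with measure $\pi^{-n}d^{2n}z$, replaces that subsystem by the identity operator. Therefore the output for $P_m$ has $RE$ marginal at most $\lambda^{-n}I/d$ and $B$ marginal at most $(1-\lambda)^{-n}I$. Projecting $E^n$ preserves both bounds, which proves \eqref{eq:omega}.

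Let $\varphi$ be a uniformly random unit vector in the range of $P_m$, and let $\omega=\tr_B\left(W\proj{\varphi}W^\dagger\right)$. Then $\mathbb{E}\tr\omega=\tr\Omega$. The identity $\mathbb{E}\,\proj{\varphi}^{\otimes2}=(I+\mathrm{SWAP})/(D_m(D_m+1))$ gives
\begin{align}
\mathbb{E}\tr\omega^2\leq\tr\Omega_{RE}^2+\tr\Omega_B^2\leq\frac{1+d\,r^n}{\lambda^n\,d\,D_m}. \label{eq:purity}
\end{align}
Let $f$ be the squared fidelity between the actual state of $RE^n$ and the product state $(I_R/d)\otimes(P_{m'}/D_{m'})$. Then $f=(\tr\sqrt\omega)^2/(dD_{m'})$. H\"older's inequality gives $\tr\omega\leq(\tr\sqrt\omega)^{2/3}(\tr\omega^2)^{1/3}$. A second application, to the expectation, gives
\begin{align}
\mathbb{E}f\geq\frac{(\mathbb{E}\tr\omega)^3}{d\,D_{m'}\,\mathbb{E}\tr\omega^2}\geq\frac{1-o(1)}{1+d\,r^n}.
\end{align}
Fix a large $m$ and a vector $\varphi$ for which $f\geq\mathbb{E}f$. The state of $RB^nE^n$ is pure, so Uhlmann's theorem provides a decoder on $B^n$ with fidelity at least $f$.
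\end{proof}

The $n$-mode states with at most $nN$ photons form a space of dimension $2^{ng(N)-o(n)}$. At any positive rate below $\min(g(N),\log(1/r))$, we can choose the code space inside it for large $n$, and $dr^n\to0$. Hence $Q\geq\min(g(N),\log(1/r))$.

For the last claim of Theorem~\ref{theo:exact}, fix $k$ and apply Lemma~\ref{lem:oneshot} with $n=1$ to the span of the Fock states $\ket0,\ldots,\ket k$. As $\lambda\to0$, the decoded channel can be made to converge to the identity on this space. Take as input $\tau_N$ conditioned on having at most $k$ photons, which satisfies the energy constraint. The coherent information of the decoded channel then tends to the entropy of this input. By data processing and the coding theorem \eqref{eq:coding} below, $\liminf_{\lambda\to0}Q_1$ is at least this entropy, which tends to $g(N)$ as $k\to\infty$. With \eqref{eq:b1} and \eqref{eq:b4}, Theorem~\ref{theo:exact} is proved.

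\section{Achievable Schemes for a Memoryless Helper}\label{sec:memoryless}
The lower bound in Theorem~\ref{theo:gap} is proved in three cases:
\begin{enumerate}
\item $r\leq1$
\item $r>1$ and $M\leq r^2$
\item $r>1$ and $M>r^2$
\end{enumerate}
We assume $\kappa>0$, since otherwise there is nothing to prove.

We use the energy-constrained coding theorem of \cite{wildeqi}. For a pure single-mode helper state of finite energy, and any single-mode input $\rho$ with mean photon number at most $N$, it gives
\begin{align}
Q_1\geq S(\cB\rho)-S(\cE\rho). \label{eq:coding}
\end{align}
The theorem requires the output entropy to be bounded on the admissible inputs, which holds because the output energy is bounded.

The first and third cases share one construction. For positive integers $K,L$ and a spacing $0<a\leq\frac1{2L}$, define the constellation
\begin{align}
\cC=\{k+la:\ k=0,\ldots,K-1,\ \ l=0,\ldots,L-1\}.
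\end{align}

\begin{Lem}\label{lem:align}
Let $\delta>0$ satisfy $(L-1)a+\delta\leq1$ and $4K/\delta\leq M$. Suppose that
\begin{align}
\left|c-c'+\frac{u-u'}{r}\right|\geq\delta\qquad\mbox{for all } c,c',u,u'\in\cC \mbox{ with } c\neq c'. \label{eq:sep}
\end{align}
Then $Q_1\geq\log(KL)-6$.
\end{Lem}
\begin{proof}
We describe states by position wavefunctions, with $[\hat x,\hat p]=i$. Rescale the input positions as $x_A=\ell x$ and $x_H=\ell y/\sqrt r$, where $\ell^2=8/(K\delta)$. By \eqref{eq:bs}, the output positions are
\begin{align}
x_B=\ell\sqrt\lambda\,(x+y/r),\qquad x_E=\ell\sqrt{1-\lambda}\,(y-x). \label{eq:pos}
\end{align}
Let $w=\pi\delta/4$, and let $\psi(x)=\sqrt{2/w}\,\sin(\pi x/w)$ on $[0,w]$ and zero elsewhere. The input $\rho$ is the uniform mixture of the states $\psi_c(x)=\psi(x-c+K/2)$ over $c\in\cC$. The helper sends
\begin{align}
\varphi(y)=\frac{1}{\sqrt{KL}}\sum_{u\in\cC}\phi(y-u)
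\end{align}
where $\phi$ is a smooth unit vector supported in $[0,\eta]$. We take $\eta<a$ small enough that $w+\eta/r<\delta$. The helper state has finite energy.

Each $\psi_c$ is supported in $[-K/2,K/2]$. Hence $\langle\hat x_A^2\rangle\leq\ell^2K^2/4=2K/\delta$, and $\langle\hat p_A^2\rangle=\pi^2/(\ell w)^2=2K/\delta$. The mean photon number is at most $2K/\delta-\frac12\leq N$, so the input is admissible.

For each $c$, the joint output is pure, so its two marginals have equal entropies. Therefore the right side of \eqref{eq:coding} equals $\chi_B-\chi_E$, where $\chi_B$ and $\chi_E$ are the Holevo quantities of $c$ at the two outputs. Given $c$, the variable $x+y/r+K/2$ lies in $c+\cC/r+[0,w+\eta/r]$. By \eqref{eq:sep}, these sets are disjoint for distinct $c$. Thus $\chi_B=\log(KL)$.

It remains to show that $\chi_E\leq6$. By \eqref{eq:pos}, translating $x$ and $y$ by the same amount acts only on $B$. Hence the inputs $\psi_c(x)\varphi(y)$ and $\psi_0(x)\varphi(y+c)$ give the same state on $E$. By data processing, $\chi_E$ is at most the entropy of the uniform mixture of the states $\varphi(y+c)$.

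The translates of $\phi$ by $k+la$, with $|k|<K$ and $|l|<L$, are orthonormal. Labeling them by $(k,l)$, the mixture becomes a tensor product of two states, one for each layer. The first is a mixture of translates of the uniform superposition of $K$ consecutive integers, which we regard as elements of $\mathbb{Z}_{2K}$. Its entropy is at most the Shannon entropy of a measurement in the Fourier basis. All translates give the same outcome distribution on $-K<m\leq K$, namely $p_0=\frac12$, $p_m=0$ for even $m\neq0$, and
\begin{align}
p_m=\frac{1}{2K^2\sin^2\left(\frac{\pi m}{2K}\right)}\leq\frac1{2m^2}\qquad\mbox{for odd } m.
\end{align}
Compare it with the distribution on $\mathbb{Z}$ given by $q_0=\frac12$ and $q_m=2/(\pi m)^2$ for odd $m$. The Shannon entropy is at most
\begin{align}
\sum_mp_m\log\frac1{q_m}\leq\frac12+\frac12\log\frac{\pi^2}{2}+2\sum_{m=3,5,\ldots}\frac{\log m}{m^2}<3.
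\end{align}
The same bound holds for the second layer, so $\chi_E\leq6$.
\end{proof}

\subsection{$r\leq1$}
Here $s=1/r$, $F=M/J$, and $F\leq sJ$. We use one layer, with
\begin{align}
L=1,\qquad a=\frac12,\qquad \delta=\frac{\kappa}{J},\qquad K=\left\lfloor\frac{\kappa F}{4}\right\rfloor.
\end{align}
If $K=0$, the lower bound in \eqref{eq:gap} is negative, so let $K\geq1$. We have $\delta\leq1$ and $4K/\delta\leq FJ=M$.

Condition \eqref{eq:sep} asks that $|k+sj|\geq\delta$ for integers $|k|,|j|<K$ with $k\neq0$. This is clear for $j=0$, and it follows from \eqref{eq:kappa} for $1\leq|j|<J$. For $|j|\geq J$, we have $s|j|\geq F\geq4K$, so $|k+sj|\geq3K$. Since $K\geq\kappa F/8$, Lemma~\ref{lem:align} gives $Q_1\geq\log(\kappa F)-9$.

\subsection{$r>1$ and $M\leq r^2$}
Here $F=\min(M,r)$, and the vacuum is an adequate helper. With a thermal input, \eqref{eq:coding} gives the rate of \cite{holevowerner}. By \eqref{eq:g}, for every $M$,
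\begin{align}
Q_1\geq g(\lambda N)-g((1-\lambda)N)\geq\log\frac{rM+1}{e(M+r)}\geq\log\min(M,r)-3. \label{eq:vacuum}
\end{align}

\subsection{$r>1$ and $M>r^2$}
Here $s=r$, $F=M/(rJ)$, and $F\leq r^2J$. At the receiver, the helper's constellation is $r$ times smaller than the sender's. This leaves room for a fine layer of about $r/2$ points. We choose
\begin{align}
L=\left\lceil\frac r2\right\rceil,\qquad a=\frac{\kappa}{4rJL},\qquad\delta=\frac a2,\qquad K=\left\lfloor\frac{\kappa F}{32L}\right\rfloor.
\end{align}
Note that $r/2\leq L\leq r$. If $K=0$, then $\kappa F<32r$, and \eqref{eq:vacuum} already gives $Q_1\geq\log(\kappa F)-8$. Let $K\geq1$. We have $La\leq\frac14$, $4K/\delta\leq rJF=M$, and $K\leq rJ/16$.

After multiplication by $r$, condition \eqref{eq:sep} reads
\begin{align}
\big|(rk+j)+a(rl+l')\big|\geq\frac{ra}{2} \label{eq:sep2}
\end{align}
for integers $|k|,|j|<K$ and $|l|,|l'|<L$ with $(k,l)\neq(0,0)$. If $k=j=0$, then $l\neq0$ and $|rl+l'|\geq r-(L-1)\geq r/2$, so \eqref{eq:sep2} holds.

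Otherwise, we claim that $|rk+j|\geq\kappa/J$. This is clear for $k=0$, and it follows from \eqref{eq:kappa} for $1\leq|k|<J$. For $|k|\geq J$, we have $|rk+j|\geq rJ-K\geq15K$. Since $a|rl+l'|\leq2arL=\kappa/(2J)$, the left side of \eqref{eq:sep2} is at least $\kappa/(2J)\geq ra/2$.

Lemma~\ref{lem:align} therefore applies. As $KL\geq\kappa F/64$, it gives $Q_1\geq\log(\kappa F)-12$.

\subsection{Size of the Outage Set}
Fix $N$ and one of the two ranges $r\leq1$ and $r>1$. As $s$ varies over $[m,m+1]$, with $m\geq1$ an integer, $J$ stays between its minimum $J_0$ and $2\sqrt2J_0$. If $\kappa<\theta$, then $\|js\|_{\mathbb{Z}}<\theta/J_0$ for some integer $1\leq j<2\sqrt2J_0$. For each $j$, this happens on a subset of $[m,m+1]$ of measure at most $2\theta/J_0$. Hence $\kappa<\theta$ on a subset of measure at most $4\sqrt2\,\theta$.

On this interval, $|d\lambda/ds|\leq(m+1)^{-2}$. Summing over $m$ and over the two ranges, the set of $\lambda$ with $\kappa<\theta$ has measure at most $8\sqrt2\,(\pi^2/6-1)\,\theta<8\theta$. This finishes the proof of Theorem~\ref{theo:gap}.

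\section{Conclusions}
We showed that a passive helper makes a beam splitter as good as a lossless line exactly when $g(N)\leq\log\frac{1-\lambda}{\lambda}$. For the remaining parameters, we determined the quantum capacity to within a constant outside an explicit outage set. The upper bounds hold for helpers of any energy and with any entanglement across channel uses, and a memoryless helper comes within a constant of them outside that set. Two questions are not settled here. Our bounds do not match inside the outage set, which contains each rational $\lambda$ once $N$ is large, and we have not shown that the loss caused by $\kappa$ is necessary. We also have not determined the least helper energy needed to reach these rates.

\end{document}
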